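\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quotients of numbers with a missing ternary digit]{Integers which are not quotients of numbers with a missing ternary digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be the set of sums of distinct powers of $3$, and let $\B$ be the set of positive integers which can be written in base $3$ with the digits $1$ and $-1$ only. Guy asked which integers lie in $\A/\A$, and Selfridge and Lacampagne conjectured that $\B/\B$ contains every positive integer prime to $3$. In each problem, computer searches produced a short list of integers which pass the obvious tests and yet are not quotients. It was an open question whether there are infinitely many such exceptions.

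We give an affirmative answer in both cases, with explicit families. The number of exceptions up to $X$ is $\gg X^{\theta}$ in the first problem and $\gg_{\eps}X^{\theta-\eps}$ in the second, where $\theta=\log\frac{1+\sqrt5}{2}/\log 9=0.219\ldots$. In particular, no number $621\cdot 3^{4j}-20$ lies in $\A/\A$, which confirms a suggestion of Bai, Meleshko, Riasat and Shallit.
\end{abstract}

\maketitle

\section{Introduction}\label{Section1}

Let $\N=\{0,1,2,\ldots\}$ and $\N_+=\N\setminus\{0\}$. We consider two sets of positive integers,
\begin{align*}
\A&=\Big\{3^{p}+\sum_{i=0}^{p-1}d_i3^i:\;p\in\N,\;d_i\in\{0,1\}\Big\}=\{1,3,4,9,10,12,13,\ldots\},\\
\B&=\Big\{3^{p}+\sum_{i=0}^{p-1}d_i3^i:\;p\in\N,\;d_i\in\{-1,1\}\Big\}=\{1,2,4,5,7,11,13,\ldots\}.
\end{align*}
The elements of $\A$ have no $2$ in their ternary expansion, and the elements of $\B$ have no $0$ in their balanced ternary expansion. For $\mathcal{S}\subset\N_+$ we put $\mathcal{S}/\mathcal{S}=\{m'/m:\;m,m'\in\mathcal{S}\}$. The study of integers in such ratio sets goes back to Loxton and van der Poorten \cite{LvdP}. They proved that each odd integer is a quotient of two numbers written in base $4$ with the digits $0,1,-1$. The two ternary versions of this problem are recorded in Section F31 of Guy's book \cite{Guy}.

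The first one asks for the integers in $\A/\A$. This set is stable under multiplication and division by $3$, so it is enough to look at integers $k$ prime to $3$. If such a $k$ lies in $\A/\A$, then the last and the first digits show that
\begin{equation}\label{adm}
k\equiv 1\pmod 3\qquad\mbox{and}\qquad \frac{2}{3}\cdot 3^n<k<\frac{3}{2}\cdot 3^n\quad\mbox{for some }n\in\N,
\end{equation}
see \cite[Section 1]{ADRS}. Athreya, Reznick and Tyson \cite{ART} proved that the quotients of points of the Cantor set fill these intervals completely. Nevertheless, the set
\begin{equation*}
\E_{\A}=\{k\in\N_+:\;k\mbox{ satisfies (\ref{adm}) and }k\notin\A/\A\}
\end{equation*}
is not empty. Computations of Reznick and Ekvittayaniphon, and of Haque and Shallit, reported in \cite{ADRS,BMRS}, show that it begins with
\begin{equation}\label{listA}
529,\;592,\;601,\;616,\;5368,\;50281,\;4072741,\;4074361,\;4088941,\;4245688.
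\end{equation}
Only eleven elements were found below $107$ million.

The second problem is due to Selfridge and Lacampagne \cite[\S 7]{LvdP}, who conjectured that the set
\begin{equation*}
\E_{\B}=\{k\in\N_+:\;3\nmid k\mbox{ and }k\notin\B/\B\}
\end{equation*}
is empty. Coppersmith noticed that $247\in\E_{\B}$ (see \cite{Guy}). Bai, Meleshko, Riasat and Shallit \cite{BMRS} listed seventeen elements of $\E_{\B}$, the largest being $3649$.

For a given $k$, membership in either set can be decided by searching a finite graph of carries. This graph grows with $k$, and the known exceptions could have been accidents of small numbers. Are the sets $\E_{\A}$ and $\E_{\B}$ infinite? Both questions are left open in \cite[Section 1.4]{BMRS}, where it is also suggested that all the numbers $621\cdot3^{4j}-20$ might belong to $\E_{\A}$. In this paper we answer the two questions and prove the suggestion. Our lower bounds involve the exponent
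\begin{equation*}
\theta=\frac{\log\frac{1+\sqrt{5}}{2}}{\log 9}=0.219\ldots.
\end{equation*}

In Section \ref{Section2} we read a multiplication from its most significant digit and give a criterion for all the digits to be forced (Lemma \ref{forced}). To apply it, we fix an eventually periodic expansion for the denominator and let the digits of the numerator vary. We shall see that many of these digits can be changed without destroying the criterion, and the periodicity lets us keep the quotient in $\Z[1/3]$.

Section \ref{Section3} deals with $\E_{\A}$. In Theorem \ref{familyA} we exhibit an explicit family of its elements, indexed by finite sets without two consecutive integers. It covers the numbers $621\cdot3^{4j}-20$ (Corollary \ref{621}) and gives
\begin{equation*}
\#\{k\in\E_{\A}:\;k\leq X\}\gg X^{\theta}.
\end{equation*}
The same bound holds in each residue class to a modulus prime to $30$ (Theorem \ref{countA}).

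Section \ref{Section4} deals with $\E_{\B}$. Here we also need a parity argument and a divisibility condition. Theorem \ref{familyB} gives an explicit family of counterexamples to the conjecture of Selfridge and Lacampagne, which includes $(41\cdot3^{42j+39}+1102192)/43$ for all $j\in\N$ (Corollary \ref{infB}). A less explicit construction (Theorem \ref{countB}) gives
\begin{equation*}
\#\{k\in\E_{\B}:\;k\leq X\}\gg_{\eps} X^{\theta-\eps}\quad\mbox{for each }\eps>0.
\end{equation*}

The proofs are elementary and all their numerical estimates can be checked by hand. We do not obtain a complete description of the two exceptional sets, and Section \ref{Section5} collects the problems which remain.

\section{Basic properties of the sequence of remainders $(r_j)_{j\in\N}$}\label{Section2}

Let us fix a real number $\lambda$ with $1/3<\lambda<1$. To two sequences ${\bf u}=(u_j)_{j\in\N_+}$ and ${\bf v}=(v_j)_{j\in\N_+}$ with terms in $\{-1,0,1\}$ we attach the \emph{remainders}
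\begin{equation*}
r_j=\sum_{i=1}^{\infty}\frac{v_{j+i}-\lambda u_{j+i}}{3^i},\qquad j\in\N.
\end{equation*}
If we put $h=(1+\lambda)/2$, then $h<1$ and
\begin{equation}\label{rec}
|r_j|\leq h\quad (j\in\N),\qquad r_j=3r_{j-1}-v_j+\lambda u_j\quad (j\in\N_+).
\end{equation}
We call the pair $({\bf u},{\bf v})$ \emph{rigid} (for $\lambda$) if all its terms are $\pm1$ and for each $j\geq 2$ we have
\begin{align}
u_jr_j&<\frac{3\lambda-1}{2},\label{upper}\\
u_jr_j&>\frac{5\lambda-3}{2}\quad\mbox{whenever }v_j=u_j.\label{lower}
\end{align}
The name is explained by the following lemma.

\begin{lem}\label{forced}
Let $({\bf u},{\bf v})$ be rigid and let $p\in\N_+$. Let ${\bf u}',{\bf v}'$ be sequences with terms in $\{-1,0,1\}$ and with remainders $r'_j$. Suppose that $r_0'=r_0$, $u_1'=u_1$, $v_1'=v_1$, and that $u'_j,v'_j\neq0$ for $j\leq p$. Then
\begin{equation*}
u'_j=u_j,\quad v'_j=v_j,\quad r'_j=r_j\qquad\mbox{for }1\leq j\leq p.
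\end{equation*}
\end{lem}
\begin{proof}
For $j=1$ this follows from (\ref{rec}). Let $2\leq j\leq p$ and assume that $r'_{j-1}=r_{j-1}$. Then
\begin{equation*}
r'_j=r_j+(v_j-v_j')-\lambda(u_j-u_j').
\end{equation*}
Suppose that $(u_j',v_j')\neq(u_j,v_j)$. There are four cases.
\begin{enumerate}
\item If $u_j'=u_j$ and $v_j'=-v_j$, then $|r_j'|\geq 2-h>h$.
\item If $u_j'=-u_j$ and $v_j'=v_j$, then $u_jr_j'=u_jr_j-2\lambda<-h$ by (\ref{upper}).
\item If both signs are changed and $v_j=-u_j$, then $|r_j'|\geq 2+2\lambda-h>h$.
\item If both signs are changed and $v_j=u_j$, then $u_jr_j'=u_jr_j+2-2\lambda>h$ by (\ref{lower}).
\end{enumerate}
Each case contradicts $|r_j'|\leq h$. Hence the digits agree, and so $r_j'=r_j$.
\end{proof}

\begin{rem}
Up to scaling and a shift of the digits, (\ref{rec}) is the recurrence for carries read from the left, which is used in the algorithms of \cite{BMRS}. Obtaining uniqueness of an expansion by keeping its remainders away from the overlaps is a standard device in the theory of non-integer bases \cite{GS}. For unique representations in sums of Cantor sets see \cite{HS}. In our setting $\lambda$ will itself be determined by the sequences ${\bf u},{\bf v}$, and we need $\lambda$ or $1/\lambda$ to lie in $\Z[1/3]$.
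\end{rem}

Our explicit families are indexed by the following sets. A finite set $I\subset\N$ is called \emph{sparse} if $0\in I$ and $I$ contains no two consecutive integers. We write $F_n$ for the Fibonacci numbers, with $F_1=F_2=1$. Recall that a set of $n$ consecutive integers has exactly $F_{n+2}$ subsets with no two consecutive elements.

\section{Exceptional integers for the digits $0$ and $1$}\label{Section3}

\subsection{An explicit family of elements of $\E_{\A}$}

In this section the denominator is modelled on the number $9/20$, whose ternary expansion is $0.11001100\ldots$.

\begin{thm}\label{familyA}
Let $t\geq 2$ be an integer and let $I\subset\{0,1,\ldots,2t-3\}$ be sparse. Then
\begin{equation*}
k=23\cdot 3^{4t-1}-20\sum_{i\in I}(-9)^i
\end{equation*}
belongs to $\E_{\A}$.
\end{thm}
\begin{proof}
Let ${\bf u}$ be the sequence $1,1,-1,-1,1,1,-1,-1,\ldots$ of period $4$. Put $J=\{4t-2i:\;i\in I\}$. The elements of $J$ are even and at least $6$, and any two of them differ by at least $4$. We define
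\begin{equation*}
v_j=\begin{cases}
u_j, &\mbox{if } j\in J\cup\{1\},\\
-u_j, &\mbox{otherwise},
\end{cases}
\qquad x=\sum_{j=1}^{\infty}\frac{1+u_j}{2\cdot 3^j},\qquad y=\sum_{j=1}^{\infty}\frac{1+v_j}{2\cdot 3^j}.
\end{equation*}
Since $\sum_{j\geq1}u_j3^{-j}=2/5$, we get
\begin{equation*}
x=\frac{9}{20},\qquad y=\frac{23}{60}+\sum_{j\in J}\frac{u_j}{3^j}.
\end{equation*}
Let $\lambda=y/x$. We have $u_{4t-2i}=-(-1)^i$, and thus
\begin{equation*}
\lambda=\frac{23}{27}+\frac{20}{9}\sum_{j\in J}\frac{u_j}{3^j}=\frac{k}{3^{4t+2}}.
\end{equation*}
The sum over $J$ has absolute value at most $3^{-6}+3^{-10}+\ldots=1/720$. Hence
\begin{equation}\label{rangeA}
0.848<\lambda<0.855,\qquad \frac{3\lambda-1}{2}>0.772,\qquad \frac{5\lambda-3}{2}<0.638.
\end{equation}
As $k\equiv-20\equiv1\pmod 3$, the number $k$ satisfies (\ref{adm}).

We now show that $({\bf u},{\bf v})$ is rigid. The number $u_j\sum_{i\geq1}u_{j+i}3^{-i}$ equals $1/5$ for odd $j$ and $-2/5$ for even $j$. Therefore for $j\geq2$ we have
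\begin{equation*}
u_jr_j=\begin{cases}
-\frac15(1+\lambda)+e_j, &\mbox{if $j$ is odd},\\[2pt]
\phantom{-}\frac25(1+\lambda)+e_j, &\mbox{if $j$ is even},
\end{cases}
\qquad\mbox{where}\quad e_j=2\sum_{l\in J,\;l>j}\frac{u_ju_l}{3^{l-j}}.
\end{equation*}
If $j$ is odd, then $e_j\leq1$ and so $u_jr_j<0.64$. If $j$ is even, then
\begin{equation*}
e_j=2\sum_{d\geq1,\;j+2d\in J}\Big(-\frac19\Big)^d\leq 2\sum_{i=1}^{\infty}\frac{1}{81^{i}}=\frac1{40},
\end{equation*}
and so $u_jr_j<0.742+0.025=0.767$. By (\ref{rangeA}) this proves (\ref{upper}). The inequality (\ref{lower}) concerns only $j\in J$. For such $j$ the term with $d=1$ is absent, which gives $e_j\geq-2(9^{-3}+9^{-5}+\ldots)=-1/360$ and $u_jr_j>0.73$. Thus (\ref{lower}) holds as well.

Suppose that $k=m'/m$, where $m,m'\in\A$ have $n$ and $n'$ digits, respectively. The numbers $x'=m/3^{n}$ and $y'=m'/3^{n'}$ lie in $[1/3,1/2)$. Their quotient $y'/x'$ is $\lambda$ times a power of $3$ and lies in $(2/3,3/2)$, so $y'=\lambda x'$. Let us write the terminating ternary expansions of $x'$ and $y'$ as
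\begin{equation*}
x'=\sum_{j=1}^{\infty}\frac{1+u'_j}{2\cdot 3^j},\qquad y'=\sum_{j=1}^{\infty}\frac{1+v'_j}{2\cdot 3^j},\qquad u_j',v_j'\in\{-1,1\}.
\end{equation*}
Then $u_1'=v_1'=u_1=v_1=1$ and
\begin{equation*}
r_0'=2(y'-\lambda x')-\frac{1-\lambda}{2}=2(y-\lambda x)-\frac{1-\lambda}{2}=r_0.
\end{equation*}
Lemma \ref{forced} applies with every $p$ and gives ${\bf u}'={\bf u}$. This is impossible, because $u_j'=-1$ for all $j>n$.
\end{proof}

\begin{rem}
For $t=2$ the theorem gives $50281$. For $t=3$ the sets $\{0\}$, $\{0,2\}$ and $\{0,3\}$ give $4074361$, $4072741$ and $4088941$. All four numbers appear in the computed list (\ref{listA}).
\end{rem}

The simplest choice of $I$ yields the family proposed in \cite{BMRS}.

\begin{cor}\label{621}
For each $j\in\N$ we have $621\cdot3^{4j}-20\in\E_{\A}$. In particular, $\E_{\A}$ is infinite.
\end{cor}
\begin{proof}
For $j\geq1$ we take $t=j+1$ and $I=\{0\}$ in Theorem \ref{familyA}. The remaining number $601$ is in (\ref{listA}), but it can also be treated by the same proof with $t=1$ and $J=\{4\}$. Then $\lambda=601/729$, so $(3\lambda-1)/2>0.736$ and $(5\lambda-3)/2<0.57$. For odd $i\geq3$ we have $u_ir_i<0.64$. For even $i\geq 2$ we have $e_i\leq0$ and so $u_ir_i<0.73$. Finally, $e_4=0$ gives $u_4r_4>0.72$. Thus the pair is again rigid.
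\end{proof}

\subsection{A lower bound for the counting function of $\E_{\A}$}

The freedom in the choice of $I$ produces many exceptions, and it also lets us prescribe their residues.

\begin{thm}\label{countA}
Let $q\in\N_+$ be prime to $30$ and let $a\in\Z$. For all sufficiently large $X$ we have
\begin{equation*}
\#\{k\in\E_{\A}:\;k\leq X,\;k\equiv a\;({\rm mod}\;q)\}\gg_q X^{\theta}.
\end{equation*}
\end{thm}
\begin{proof}
Choose $T\geq2$ with $(-9)^T\equiv1\pmod q$, and let $t$ be the largest integer with $3^{4t+2}\leq X$. Let $I'$ be any subset of $\{qT,\ldots,2t-3\}$ with no two consecutive elements. For $1\leq e\leq q$ the set
\begin{equation*}
I=\{0,T,\ldots,(e-1)T\}\cup I'
\end{equation*}
is sparse, and Theorem \ref{familyA} gives an element $k\in\E_{\A}$ with $k<3^{4t+2}$. Increasing $e$ by one changes $k$ by $-20$ modulo $q$. Hence one value of $e$ gives $k\equiv a\pmod q$.

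Different sets $I'$ give different numbers $k$, because expansions in base $-9$ are unique. The number of sets $I'$ is $F_{2t-qT}\gg_q\big(\frac{1+\sqrt5}{2}\big)^{2t}=3^{4t\theta}\gg X^{\theta}$.
\end{proof}

\section{Exceptional integers for the digits $1$ and $-1$}\label{Section4}

Two new difficulties appear for the set $\B$. The size of $k$ leaves two possibilities for the difference between the lengths of $km$ and $m$. Moreover, the expansion of $m$ cannot be continued by admissible digits without changing its value, so we must exclude that it stops. We remove the first difficulty by taking $k$ odd, and the second by an additional condition on the remainders.

\subsection{A criterion in terms of words}

Let $w=w_1w_2\ldots$ be an infinite word over the alphabet $\{P,Q,R\}$ with $w_1w_2=QP$. We put $v_1=1$ and define $u_j$ and $v_{j+1}$ for $j\in\N_+$ by
\begin{equation*}
(u_j,v_{j+1})=\begin{cases}
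(-v_j,\,v_j), &\mbox{if }w_j=P,\\
(v_j,\,-v_j), &\mbox{if }w_j=Q,\\
(v_j,\,v_j), &\mbox{if }w_j=R.
\end{cases}
\end{equation*}
Since $u_1=v_1=1$, the numbers
\begin{equation*}
U=\sum_{j=1}^{\infty}\frac{u_j}{3^j},\qquad V=\sum_{j=1}^{\infty}\frac{v_j}{3^j},\qquad \lambda=\frac{V}{U}
\end{equation*}
are positive. We consider only words for which $1/3<\lambda<1$.

Replacing some letters $P$ by $R$ does not change ${\bf v}$. This is how we vary the numerator while keeping the denominator fixed. If $J=\{j:\;w_j=R\}$, then $u_j=-v_{j+1}$ for $j\notin J$ and $u_j=-v_{j+1}+2v_j$ for $j\in J$. Hence
\begin{equation}\label{UV}
U=1-3V+2\sum_{j\in J}\frac{v_j}{3^j}.
\end{equation}

Let $r_j$ be the remainders of $({\bf u},{\bf v})$ for this $\lambda$, and put $s_j=v_{j+1}r_j$. We let the letters act on the real line by
\begin{equation*}
P(s)=\frac{1+\lambda+s}{3},\qquad Q(s)=\frac{1-\lambda-s}{3},\qquad R(s)=\frac{1-\lambda+s}{3}.
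\end{equation*}
A finite word acts by composition, for example $PQ(s)=P(Q(s))$, and the empty word acts as the identity. Multiplying the recurrence in (\ref{rec}) by $v_j$, we obtain $3s_{j-1}=1-\lambda u_jv_j+v_jv_{j+1}s_j$. Together with $r_0=0$ this gives
\begin{equation}\label{srec}
s_{j-1}=w_j(s_j)\quad(j\in\N_+),\qquad s_0=0,\quad s_1=1-\lambda,\quad s_2=2-4\lambda.
\end{equation}

\begin{prop}\label{crit}
Suppose that for each $j\geq2$ the following conditions hold:
\begin{enumerate}
\item[(i)] $0<s_j<(3-5\lambda)/2$;
\item[(ii)] $s_j<(3\lambda-1)/2$ if $w_j=R$;
\item[(iii)] $s_j\notin(\lambda/6,\,5\lambda/18)\cup(7\lambda/18,\,\lambda/2)$.
\end{enumerate}
If $n\geq2$ is even and $k=3^n/\lambda$ is an odd integer, then $k\notin\B/\B$.
\end{prop}
\begin{proof}
We have $u_jr_j=-s_j$ if $w_j\in\{P,Q\}$, and $u_jr_j=s_j$ if $w_j=R$. Condition (i) implies $\lambda<3/5$, so $(5\lambda-3)/2<0<(3\lambda-1)/2$. It now follows from (i) and (ii) that $({\bf u},{\bf v})$ is rigid. Moreover, $s_1=1-\lambda>\lambda/2$, so (iii) holds for $j=1$ too.

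Suppose that $km=m'$, where $m,m'\in\B$ have $p$ and $p'$ digits, respectively. We have $m\equiv p$ and $m'\equiv p'\pmod 2$. As $k$ is odd, $p'-p-n$ is even. Both $m/3^p$ and $m'/3^{p'}$ lie in $(1/6,1/2)$, and thus
\begin{equation*}
3^{p'-p-n}=\frac{1}{\lambda}\cdot\frac{m/3^p}{m'/3^{p'}}\in\Big(\frac13,\,9\Big).
\end{equation*}
Hence $p'=p+n$ and $m/3^p=\lambda m'/3^{p'}$. Let us write
\begin{equation*}
\frac{m}{3^p}=\sum_{j=1}^{p}\frac{v_j'}{3^j},\qquad \frac{m'}{3^{p'}}=\sum_{j=1}^{p+n}\frac{u_j'}{3^j}
\end{equation*}
with digits $\pm1$, and extend both sequences by zeros. Then $u_1'=v_1'=1$ and $r_0'=0=r_0$. Lemma \ref{forced} gives $r_p'=r_p$, and therefore
\begin{equation*}
s_p=|r_p'|=\lambda\Big|\sum_{i=1}^{n}\frac{u'_{p+i}}{3^i}\Big|.
\end{equation*}
The first two terms of the sum add up to $\pm2/9$ or $\pm4/9$. The remaining terms contribute less than $1/18$ in absolute value. Thus $s_p/\lambda\in(1/6,5/18)\cup(7/18,1/2)$, contrary to (iii).
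\end{proof}

When $w$ is built from finitely many blocks, the numbers $s_j$ can be located by a finite computation.

\begin{lem}\label{blocks}
Suppose that $w_3w_4\ldots$ is cut into finite non-empty blocks, each of which maps a given non-empty closed interval $K$ into itself. Then $s_j\in K$ if $j=2$ or if $j$ is the last position of a block. For any other $j\geq 3$ we have $s_j\in z(K)$, where $z$ is the part of the block containing position $j$ which lies to the right of that position.
\end{lem}
\begin{proof}
Let $j_0=2$ and let $j_1<j_2<\ldots$ be the last positions of the blocks. Each block contracts distances by a factor of at least $3$ and maps $K$ into $K$. By (\ref{srec}), for all $i,d\in\N$ we have
\begin{equation*}
\operatorname{dist}(s_{j_i},K)\leq 3^{-d}\operatorname{dist}(s_{j_{i+d}},K).
\end{equation*}
The sequence $(s_j)$ is bounded, so letting $d\to\infty$ gives $s_{j_i}\in K$. The second statement follows from (\ref{srec}).
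\end{proof}

\subsection{An explicit family of elements of $\E_{\B}$}

We first apply the criterion to modifications of the word $QP(PPQ)^{\infty}$.

\begin{thm}\label{familyB}
Let $t\geq2$ be even and let $I\subset\{0,1,\ldots,t-1\}$ be sparse. If
\begin{equation*}
k=\frac{1}{43}\Big(41\cdot27^{t+1}-56\sum_{i\in I}(-27)^i\Big)
\end{equation*}
is an integer, then $k\in\E_{\B}$.
\end{thm}
\begin{proof}
Let us number the factors $PPQ$ in $QP(PPQ)^{\infty}$ by $b=0,1,2,\ldots$. We obtain $w$ by changing the middle letter to $R$ in the factors with $b=t-i$, $i\in I$. Then $J=\{3(t-i)+4:\;i\in I\}$. Each changed factor is preceded by an unchanged one, so $w_3w_4\ldots$ is cut into blocks $PPQ$ and $PPQPRQ$.

We have $v_1=1$, $v_2=-1$, and $v_j=(-1)^{b+1}$ for $3b+3\leq j\leq 3b+5$. Thus, using (\ref{UV}),
\begin{equation*}
V=\frac29-\frac19\cdot\frac{13}{28}=\frac{43}{252},\qquad U=\frac{41}{84}-\frac{2}{3^{3t+4}}\sum_{i\in I}(-27)^i.
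\end{equation*}
It follows that $k=3^{3t+2}/\lambda$. The exponent $3t+2$ is even, and the formula for $43k$ shows that $k$ is odd and prime to $3$.

It remains to check the conditions of Proposition \ref{crit}. In the sum in (\ref{UV}), positive terms can occur only for $j=7,13,\ldots$ and negative terms only for $j=10,16,\ldots$. Hence $-0.0001<U-41/84<0.001$, and so
\begin{equation*}
0.348<\lambda<0.35.
\end{equation*}
Let $K=[0.59,0.61]$. Applying one letter at a time and rounding outwards, we get the following table.
\begin{equation*}
\begin{array}{r|c||r|c}
z & \mbox{interval containing }z(K) & z & \mbox{interval containing }z(K)\\ \hline
Q   & [0.013,\,0.021] & PRQ    & [0.523,\,0.525]\\
PQ  & [0.453,\,0.457] & QPRQ   & [0.041,\,0.043]\\
PPQ & [0.600,\,0.603] & PQPRQ  & [0.463,\,0.465]\\
RQ  & [0.221,\,0.225] & PPQPRQ & [0.603,\,0.605]
\end{array}
\end{equation*}
Both blocks map $K$ into itself. By Lemma \ref{blocks}, each $s_j$ with $j\geq2$ lies in $K$ or in one of the listed intervals. Condition (i) holds because $(3-5\lambda)/2>0.625$. If $w_j=R$, then $s_j\in Q(K)$, and (ii) holds because $(3\lambda-1)/2>0.022$. Finally, none of these intervals meets $(0.058,0.175)$, which contains $(\lambda/6,\lambda/2)$. This gives (iii).
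\end{proof}

\begin{cor}\label{infB}
For each $j\in\N$ the number
\begin{equation*}
\frac{41\cdot3^{42j+39}+1102192}{43}
\end{equation*}
belongs to $\E_{\B}$. In particular, the conjecture of Selfridge and Lacampagne has infinitely many counterexamples.
\end{cor}
\begin{proof}
We take $t=14j+12$ and $I=\{0,3\}$, and note that $56(27^3-1)=1102192\equiv16\pmod{43}$. By Fermat's theorem, $3^{42j+39}\equiv27^{-1}\equiv8\pmod{43}$. The numerator is therefore congruent to $-2\cdot8+16=0$ modulo $43$, and Theorem \ref{familyB} applies.
\end{proof}

\begin{rem}
A smaller member of the family in Theorem \ref{familyB} is $9992511145$, which corresponds to $t=6$ and $I=\{0,2,5\}$.
\end{rem}

\subsection{A lower bound for the counting function of $\E_{\B}$}

The word $QP(PQ)^{\infty}$ has more places where a letter can be changed. However, for this word $V=8/45$, and by (\ref{UV}) finitely many changes never make $1/\lambda$ an element of $\Z[1/3]$. We avoid this obstruction by inserting a block of odd length at long regular intervals.

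Let us put
\begin{equation*}
\alpha=PQ,\qquad \beta=PQQ,\qquad \gamma=PQRQ.
\end{equation*}
Fix an even integer $\ell\geq2$ and put $L=2\ell+3$ and $z_0=\alpha^{\ell}\beta$. Let $\mathcal{Z}$ be the set of words of length $L$ of the form $\gamma z\beta$, where $z$ is a possibly empty concatenation of blocks $\alpha$ and $\gamma$. The set $\mathcal{Z}$ has $F_{\ell-1}$ elements. Each of them is obtained from $z_0$ by changing some letters $P$ to $R$.

\begin{lem}\label{words}
Let $w=QP\,z_0\,y_1y_2y_3\ldots$, where $y_t\in\mathcal{Z}\cup\{z_0\}$ for each $t\in\N_+$. Then $0.38<\lambda<0.383$ and the conditions {\rm (i)--(iii)} of Proposition \ref{crit} hold.
\end{lem}
\begin{proof}
The word $w$ begins with $QPPQPQ$. Hence ${\bf v}$ begins with $1,-1,-1,-1,1,1,-1$ and ${\bf u}$ begins with $1,1,1,-1,-1,1$. This gives $|3^7V-389|\leq1/2$ and $|3^6U-340|\leq1/2$, and the bounds for $\lambda$ follow.

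For $K=[0.46,0.53]$ we compute the following table as before.
\begin{equation*}
\begin{array}{r|c||r|c}
z & \mbox{interval containing }z(K) & z & \mbox{interval containing }z(K)\\ \hline
Q         & [0.029,\,0.054] & RQ          & [0.215,\,0.225]\\
\alpha=PQ & [0.469,\,0.479] & QRQ         & [0.130,\,0.135]\\
QQ        & [0.187,\,0.197] & \gamma=PQRQ & [0.503,\,0.506]\\
\beta=PQQ & [0.522,\,0.527] &             &
\end{array}
\end{equation*}
Thus Lemma \ref{blocks} applies to the blocks $\alpha,\beta,\gamma$. We have $(3-5\lambda)/2>0.54$, which gives (i). If $w_j=R$, then $s_j\in Q(K)$, and $(3\lambda-1)/2>0.07$ gives (ii). The set in (iii) is contained in $(0.063,0.107)\cup(0.147,0.192)$. Only the entry $QQ$ needs more care.

This entry occurs only inside a block $\beta$, and $\beta$ occurs only at the end of the words $z_0,y_1,y_2,\ldots$. It is therefore enough to prove that
\begin{equation}\label{QQ}
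QQ(s_{tL+2})>\frac{\lambda}{2}\qquad\mbox{for each }t\in\N.
\end{equation}
Put $\sigma=(2+\lambda)/5<1/2$. Then $\alpha(s)-\sigma=-(s-\sigma)/9$. The number $s_{tL+2}$ lies in $\gamma(K)$ or in $\alpha^{\ell}\beta(K)$. Both $\beta(K)$ and $\gamma(K)$ lie to the right of $\sigma$, and $\ell$ is even, so $s_{tL+2}>\sigma$. For $t=0$ this reads $2-4\lambda>\sigma$ by (\ref{srec}), that is, $\lambda<8/21$. Consequently
\begin{equation*}
QQ(s_{tL+2})=\frac{2-2\lambda+s_{tL+2}}{9}>\frac{2-2\lambda+\sigma}{9}=\frac{\lambda}{2}+\frac{8-21\lambda}{30}>\frac{\lambda}{2},
\end{equation*}
which is (\ref{QQ}).
\end{proof}

It remains to select many of these words for which the quotient is an odd integer.

\begin{thm}\label{countB}
Let $\eps>0$. For all sufficiently large $X$ we have
\begin{equation*}
\#\{k\in\E_{\B}:\;k\leq X\}\gg_{\eps}X^{\theta-\eps}.
\end{equation*}
\end{thm}
\begin{proof}
All the words in Lemma \ref{words} give the same sequence ${\bf v}$. The word $z_0$ contains an even number $\ell+2$ of letters $Q$, so $(v_j)_{j\geq3}$ has period $L$. Hence
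\begin{equation*}
V=\frac{A}{9C},\qquad\mbox{where}\quad C=3^L-1,\quad A=2C+\sum_{j=3}^{L+2}v_j3^{L+2-j}.
\end{equation*}
The positive integer $A$ is odd because $L$ is odd. Since $w_{L+2}=Q$, we have $v_{L+2}=-v_{L+3}=-v_3=1$, and so $A\equiv-1\pmod3$. Thus $\gcd(A,6)=1$, and we can fix an even $T\geq2$ with $3^T\equiv1\pmod A$.

Let $M\in\N_+$ be even and choose $y_1,\ldots,y_M\in\mathcal{Z}$ arbitrarily. For $1\leq e\leq A$ we complete the word $w$ by putting, for $t>M$,
\begin{equation*}
y_t=\begin{cases}
\gamma\alpha^{\ell-2}\beta, &\mbox{if }t=M+1+iT\mbox{ with }0\leq i<e,\\
z_0, &\mbox{otherwise}.
\end{cases}
\end{equation*}
A word $y_t$ of the first kind contains one letter $R$. It stands at the position $j=tL+5$, where $v_j=v_5=1$. Therefore increasing $e$ by one changes the residue of
\begin{equation*}
1+2\sum_{j\in J}v_j3^{-j}
\end{equation*}
modulo $A$ by the fixed invertible residue $2\cdot3^{-(M+1)L-5}$. We choose $e$ so that this expression is $0$ modulo $A$.

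The largest element of $J$ is $N=(M+1+(e-1)T)L+5$, and it is even. By (\ref{UV}),
\begin{equation*}
k=\frac{3^{N-2}}{\lambda}=C\cdot\frac{3^N+2\sum_{j\in J}v_j3^{N-j}}{A}-3^{N-1}.
\end{equation*}
The fraction is an integer by the choice of $e$, and $C$ is even, so $k$ is an odd integer. Moreover, $Ak\equiv2C\not\equiv0\pmod3$. Lemma \ref{words} and Proposition \ref{crit} now show that $k\in\E_{\B}$. We also have $k<3^{N-1}\leq3^{(M+AT)L}$.

The number $k$ determines $\lambda$, which is the only number of the form $3^n/k$, $n\in\Z$, in $(1/3,1)$. Hence $k$ determines $U=V/\lambda$. An expansion in base $3$ with digits $\pm1$ is unique, so $k$ determines ${\bf u}$, and with it the word $w$. We have thus found $F_{\ell-1}^{M}$ different elements of $\E_{\B}$ below $3^{(M+AT)L}$, where $A$ and $T$ depend only on $\ell$. Taking the largest even $M$ with $3^{(M+AT)L}\leq X$, we obtain
\begin{equation*}
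\#\{k\in\E_{\B}:\;k\leq X\}\gg_{\ell}X^{\theta_{\ell}},\qquad \theta_{\ell}=\frac{\log F_{\ell-1}}{(2\ell+3)\log3}.
\end{equation*}
Since $\theta_{\ell}\to\theta$ as $\ell\to\infty$, it suffices to choose $\ell$ with $\theta_{\ell}>\theta-\eps$.
\end{proof}

\section{Remarks, questions and a conjecture}\label{Section5}

Our families do not exhaust the exceptional sets. For example, they contain neither $529\in\E_{\A}$ nor $247\in\E_{\B}$. We also have no non-trivial upper bound for the number of exceptions. The computations reported in \cite{ADRS,BMRS} point to the following statement, whose second half is a weakened form of the conjecture of Selfridge and Lacampagne.

\begin{conj}
The sets $\E_{\A}$ and $\E_{\B}$ have asymptotic density $0$.
\end{conj}

Theorems \ref{countA} and \ref{countB} lead to the same exponent, although they use quite different values of $\lambda$. In both cases it comes from a denominator whose digits occur mostly in runs of length two.

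\begin{ques}
Is it true that each of the sets $\E_{\A}$ and $\E_{\B}$ has $X^{\theta+o(1)}$ elements up to $X$?
\end{ques}

The proof of Proposition \ref{crit} needs $k$ to be odd. The seventeen counterexamples listed in \cite{BMRS} are odd as well.

\begin{ques}
Does every even positive integer prime to $3$ belong to $\B/\B$?
\end{ques}

There is a similar asymmetry for the digits $0$ and $1$. All the numbers in (\ref{listA}) and in Theorem \ref{familyA} lie in the lower parts $(\frac23\cdot3^n,3^n)$ of the intervals in (\ref{adm}).

\begin{ques}
Does $\E_{\A}$ contain an integer $k$ with $3^n<k<\frac32\cdot3^n$ for some $n\in\N$?
\end{ques}

\end{document}
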